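\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[a4paper,margin=3cm]{geometry}

\swapnumbers
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{TheoremD}{Theorem $D_4$}
\newtheorem*{TheoremE}{Theorem $E_8$}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\renewcommand\arraystretch{1.3}

\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\RR{\mathbb{R}}
\newcommand*\CC{\mathbb{C}}
\newcommand*\Se{\mathbb{S}}
\newcommand*\Pol{\mathcal{P}}
\newcommand*\scal[2]{\langle #1\mid #2\rangle}
\newcommand*\card[1]{\left|#1\right|}
\newcommand*\qi{\mathbf{i}}
\newcommand*\qj{\mathbf{j}}
\newcommand*\qk{\mathbf{k}}

\title{Cubature formulas from the lattices $D_4$ and $E_8$\\
       without modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the two theorems of de la Harpe, Pache and Venkov
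  on cubature formulas carried by lattice shells on $\Se^3$ and $\Se^7$.
  Neither modular forms nor harmonic polynomials are used.
  Everything is reduced to integrating two functions on $\Se^3$ and three
  on $\Se^7$, chosen so that their values at the nodes form a triangular table.
  The weights are found exactly, and all computations can be done by hand.
\end{abstract}

\section{Introduction}

Write $\scal{\cdot}{\cdot}$ for the scalar product of $\RR^n$ and $\sigma$ for
the uniform probability measure on the unit sphere $\Se^{n-1}$.
Let $\Pol_t$ be the space of restrictions to $\Se^{n-1}$ of complex polynomials
of degree at most~$t$. A finite set $X\subset\Se^{n-1}$ \emph{supports a
cubature formula of strength $t$} if there are \emph{weights} $W(x)>0$ with
\[
  \sum_{x\in X}W(x)\,f(x)=\int f\,d\sigma\qquad\text{for all } f\in\Pol_t .
  \tag{CF}
\]
The \emph{size} of the formula is $\card X$. If the weights can be taken equal,
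then $X$, or any homothetic copy of it, is a \emph{spherical $t$-design}.
The \emph{norm} of a vector $x$ is $\scal xx$, and the vectors of norm $m$ in a
set $E\subset\RR^n$ form its \emph{shell} $E_m$.

The two theorems below are due to de la Harpe, Pache and Venkov \cite{HPV}.
Our purpose is to prove them more simply.

\paragraph{\boldmath Results on $\Se^3$}
Let $D_4$ consist of the vectors of $\ZZ^4$ with even coordinate sum.
Its dual lattice is $H=\ZZ^4\cup(\ZZ+\frac12)^4$, and we put $D_4'=\sqrt2\,H$.

\begin{TheoremD}
For $E=D_4\cup D_4'$, the following hold.
\begin{enumerate}
\item All the shells $E_{2m}$, $m\ge1$, are spherical $7$-designs, and
  $\card{E_2}=48$.
\item The set $\frac1{\sqrt2}E_2\cup\frac1{\sqrt6}E_6$ has $240$ points and
  supports a cubature formula of strength~$11$.
\item The set $\frac1{\sqrt2}E_2\cup\frac1{\sqrt6}E_6\cup\frac1{\sqrt{10}}E_{10}$
  has $528$ points and supports a cubature formula of strength~$15$.
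\end{enumerate}
\end{TheoremD}

(The factor $\frac1{\sqrt6}$ of (iii) is misprinted as $\frac16$ in the arXiv
version of \cite{HPV}.)
The case $m=1$ of (i) is in \cite{GS}. The proof in \cite{HPV} starts from
explicit generators for the invariants of the Weyl group of type $\mathbf F_4$,
computes their behaviour under an isometry exchanging $D_4$ and $D_4'$, and then
identifies theta series with modular forms of level~$2$.
We use multiplication of quaternions instead. Hirao, Nozaki and Tasaka
\cite{HNT} have already used it, together with invariant binary forms, to treat
single shells of quaternion orders, and (i) also follows from their argument.
To reach (ii) and (iii), we multiply on both sides.

\paragraph{\boldmath Results on $\Se^7$}
Let $\varGamma_8$ be the Korkine-Zolotareff lattice, which consists of the
vectors of $\ZZ^8\cup(\ZZ+\frac12)^8$ with even coordinate sum.

\begin{TheoremE}
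For $E=\varGamma_8$, the following hold.
\begin{enumerate}
\item The set $\frac1{\sqrt2}E_2\cup\frac12E_4$ has $2400$ points and supports
  a cubature formula of strength~$11$.
\item The set $\frac1{\sqrt2}E_2\cup\frac1{\sqrt6}E_6\cup\frac1{\sqrt8}E_8$ has
  $24\,240$ points and supports a cubature formula of strength~$13$.
\item The set
  $\frac1{\sqrt2}E_2\cup\frac12E_4\cup\frac1{\sqrt6}E_6\cup\frac1{\sqrt8}E_8$
  has $26\,400$ points and supports a cubature formula of strength~$15$.
\end{enumerate}
\end{TheoremE}

The proof in \cite{HPV} uses theta series with harmonic coefficients.
The alternative of using invariants of a finite group is not new. It goes back
to Sobolev \cite{Sob} and to Goethals and Seidel \cite{GS}, who have claim~(i).
Closest to our proof is the work of Nozaki and Sawa \cite[Section~5]{NS}.
They construct invariant harmonic polynomials for the Weyl group of type
$\mathbf E_8$ and evaluate them on the orbits of the fundamental weights, which
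include the four orbits needed here.
Recently, Hirao, Nozaki, Tasaka and Wakatsuki \cite{HNTW} have studied the sets
of both theorems in all degrees, by means of Gram matrices whose entries are
sums of Gegenbauer polynomials over pairs of orbits.

\paragraph{The simplification}
We keep Sobolev's averaging principle, but we do not ask the invariant test
functions to be harmonic. We ask them to vanish on more and more of the nodes.
Their table of values is then triangular. This shows at once that they are
independent, hence a basis of the invariants, and it reduces the search for
weights to a few lines of arithmetic. The functions are sums of values of
one-variable polynomials, taken over the roots for $\Se^7$, and over the nine
entries of a rotation matrix for $\Se^3$. None of them has to be expanded in
coordinates.

Our contribution is this choice of functions. It is modelled on the annihilator
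polynomials of \cite{DGS} and on Lebedev's use of invariants vanishing on special
orbits of $\Se^2$ \cite{Leb}. Power sums over an orbit are a classical source of
invariants; see for example \cite{Meh}.

The only substantial results we quote are Chevalley's theorem with the degrees
of $\mathbf E_8$, and the Clebsch-Gordan rule. Both are stated in
Section~\ref{SectInv}. The two theorems are proved in Section~\ref{SectAppl}.
The further examples tabulated in \cite{HPV}, in dimensions $12$ to $24$, are
not considered here.

\section{Invariant polynomials}\label{SectInv}

For a finite group $G\subset\mathrm O(n)$, let $\Pol_t^G$ be the space of
$G$-invariant functions in $\Pol_t$. We use Sobolev's principle in the following
form.

\begin{Lemma}\label{Average}
Let $X_1,\dots,X_s\subset\Se^{n-1}$ be disjoint, nonempty, finite and
$G$-stable. Suppose that $\dim\Pol_t^G\le d$, and that
$g_1,\dots,g_d\in\Pol_t^G$ are linearly independent and constant on each $X_j$.
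If $w_1,\dots,w_s>0$ satisfy
\[
  \sum_{j=1}^s w_j\,g_i(X_j)=\int g_i\,d\sigma,\qquad i=1,\dots,d,
\]
then $\bigcup_jX_j$ supports a cubature formula of strength $t$, with weight
$w_j/\card{X_j}$ on $X_j$.
\end{Lemma}

\begin{proof}
Neither side of (CF) changes when $f$ is replaced by its average over $G$.
This average lies in $\Pol_t^G$, of which $g_1,\dots,g_d$ is a basis.
\end{proof}

The \emph{roots} of $\varGamma_8$ are its $240$ vectors of norm $2$, namely the
$112$ vectors $\pm e_i\pm e_j$ and the $128$ vectors
$\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs.
The reflections $x\mapsto x-\scal xr\,r$ in the roots $r$ preserve $\varGamma_8$
and generate the Weyl group of type $\mathbf E_8$.

\begin{Proposition}\label{DimE}
For this Weyl group $G$, we have $\dim\Pol_t^G\le2,3,4$ for $t=11,13,15$
respectively.
\end{Proposition}

\begin{proof}
By Chevalley's theorem, the algebra of $G$-invariant polynomials on $\RR^8$ is
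generated by eight homogeneous polynomials, whose degrees are
$2,8,12,14,18,20,24,30$ \cite[\S\S3.5,~3.7]{Hum}. The first is a multiple of
$\scal xx$, so it is constant on the sphere. A product of two of the others has
degree at least~$16$.
\end{proof}

Next, identify $\RR^4$ with the quaternions $x=x_0+x_1\qi+x_2\qj+x_3\qk$.
For $x\ne0$, let $\rho(x)\in\mathrm{SO}(3)$ be the matrix of
$y\mapsto xyx^{-1}$ in the basis $\qi,\qj,\qk$ of the pure quaternions.
The homomorphism $\rho:\Se^3\to\mathrm{SO}(3)$ is onto, with kernel $\{\pm1\}$.
The $24$ signed permutation matrices of determinant $1$ are the rotations of the
octahedron with vertices $\pm\qi,\pm\qj,\pm\qk$. Their inverse image in $\Se^3$
is the \emph{binary octahedral group} $U$, of order~$48$. It contains
$\zeta=(1+\qi)/\sqrt2$, which acts as a quarter turn around~$\qi$.

\begin{Proposition}\label{DimD}
For the group $G$ of the maps $x\mapsto uxu'$ with $u,u'\in U$, we have
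$\dim\Pol_t^G\le1,2,3$ for $t=7,11,15$ respectively.
\end{Proposition}

\begin{proof}
Identify $\Se^3$ with $\mathrm{SU}(2)$ in the usual way, so that
$\zeta=\mathrm{diag}(e^{i\pi/4},e^{-i\pi/4})$ and the action on the Riemann
sphere is the action by $\rho$ on $\Se^2$. Let $V_k$ be the representation of
$\mathrm{SU}(2)$ on forms of degree $k$ in two variables $z_1,z_2$.

We first repeat an argument of Klein \cite{Kle}. Let $F\in V_k^U$ be nonzero,
with $k\le15$. The orbits of $U$ on $\Se^2$ have $24$ points, except for three
orbits with $6$, $8$ and $12$ points (the vertices, and the directions of the
centres of faces and of edges). If $F$ vanishes on these to orders $a,b,c$, then
$k=6a+8b+12c$, and $(a,b,c)$ determines $F$ up to a scalar. The point $z_1=0$ is
fixed by $\zeta$, so it is a vertex, and $F$ contains the monomial
$z_1^az_2^{k-a}$. Invariance under $\zeta$ gives $8\mid k-2a$, which means that
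$a+c$ is even. This leaves $(a,b,c)=(0,0,0)$, $(0,1,0)$, $(2,0,0)$.
So $\dim V_k^U\le1$ for $k=0,8,12$, and $V_k^U=0$ for the other $k\le15$.

A monomial of degree $d$ in $x_0,\dots,x_3$ is a linear combination of matrix
coefficients of $V_1^{\otimes d}$. By the Clebsch-Gordan rule
$V_1\otimes V_k\cong V_{k+1}\oplus V_{k-1}$ ($k\ge1$) \cite[\S II.5]{BtD}, the
space $\Pol_t$ is therefore spanned by functions $x\mapsto\lambda(xF)$ with
$F\in V_k$, $\lambda\in V_k^*$ and $k\le t$. The average over $G$ of such a
function is $x\mapsto\lambda(\pi x\pi F)$, where $\pi=\frac1{48}\sum_{u\in U}u$
is the projection onto $V_k^U$. For a given $k\le15$, these averages are all
multiples of one function if $k=0,8,12$, and are zero otherwise.
\end{proof}

\section{Applications}\label{SectAppl}

\subsection{The Korkine-Zolotareff lattice}

Let $E=\varGamma_8$, and let $G$ be the Weyl group.

\paragraph{The orbits}
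Let $y\in E$ be nonzero, of norm at most $8$, and lexicographically largest in
its orbit. Then $\scal yr\ge0$ for every root $r$ whose first nonzero coordinate
is positive, since otherwise $y-\scal yr\,r$ would be larger. The roots
$e_i\pm e_{i+1}$ and $\frac12(1,-1,\dots,-1,1)$ give
\[
  y_1\ge\dots\ge y_7\ge|y_8|,\qquad
  3>y_1\ge y_2+\dots+y_6+(y_7-y_8).
\]
If $y\notin\ZZ^8$, this forces $y=\frac12(5,1^7)$, where exponents denote
repetitions. If $y\in\ZZ^8$, it forces $y_4=0$ and $y_2+y_3\le y_1\le2$, so $y$
is one of $(1^2,0^6)$, $(2,0^7)$, $(2,1^2,0^5)$, $(2^2,0^6)$. Hence
\[
  Y_2=E_2,\qquad Y_4=E_4,\qquad Y_6=E_6,\qquad Y_8=E_8\setminus2E_2
\]
are orbits. Put $X_m=\frac1{\sqrt m}Y_m$, so that
$\frac1{\sqrt8}E_8=X_2\cup X_8$.

Let $n_j$ be the number of roots $r$ with $\scal yr=j$. For these orbits $n_j=0$
when $j\ge4$. Counting integral roots first and half-integral roots second, we
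find
\[
\begin{array}{c|c|c|c|c}
      & y              & n_1      & n_2      & n_3   \\\hline
  Y_2 & (1^2,0^6)      & 24+32=56 & 1+0=1    & 0     \\
  Y_4 & (2,0^7)        & 0+64=64  & 14+0=14  & 0     \\
  Y_6 & (2,1^2,0^5)    & 22+32=54 & 11+16=27 & 2+0=2 \\
  Y_8 & \frac12(5,1^7) & 21+35=56 & 7+21=28  & 7+1=8
\end{array}
\]
For $Y_2$ we have also $n_0=240-2\cdot57=126$.

The map $(y,r)\mapsto(y-r,r)$ matches the pairs such that $y\in E_m$ and
$\scal yr=j$ with the pairs such that $y\in E_{m+2-2j}$ and $\scal yr=j-2$.
Take $(m,j)=(4,2),(6,3),(8,3)$, and note that an odd $j$ excludes $y\in2E_2$.
We get $14\card{Y_4}=126\card{Y_2}$, $2\card{Y_6}=56\card{Y_2}$ and
$8\card{Y_8}=64\card{Y_4}$, whence
\[
  \card{X_2}=240,\quad\card{X_4}=2160,\quad
  \card{X_6}=6720,\quad\card{X_8}=17\,280.
\]

\paragraph{The test functions}
For $x\in\Se^7$ and a root $r$, put $v_r=2\scal xr^2$. On $X_2$ this takes only
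the values $0,1,4$. For a polynomial $\psi$ in one variable $v$, we therefore set
\[
  F_\psi(x)=\sum_{\pm r}v_r(v_r-1)(4-v_r)\,\psi(v_r),
\]
where the sum is over the $120$ pairs of opposite roots. This is an invariant
polynomial of degree at most $6+2\deg\psi$. For $x\in X_m$ and $j\ge1$, exactly
$n_j$ pairs have $v_r=2j^2/m$. Thus $F_\psi(X_2)=0$ and
\begin{equation}\label{Values}
\begin{aligned}
  F_\psi(X_4)&=56\,\bigl(\psi(2)-\psi(\tfrac12)\bigr),\\
  F_\psi(X_8)&=\tfrac{315}8\,\bigl(\psi(\tfrac94)-\psi(\tfrac14)\bigr),\\
  F_\psi(X_6)&=12\,\psi(3)+32\,\psi(\tfrac43)-44\,\psi(\tfrac13).
\end{aligned}
\end{equation}
On $\Se^7$ we have $\int x_1^{2k}\,d\sigma=\prod_{j=0}^{k-1}\frac{2j+1}{2j+8}$.
So, for $k=1,\dots,7$, the numbers
$M_k=\sum_{\pm r}\int v_r^k\,d\sigma=120\cdot4^k\int x_1^{2k}\,d\sigma$ are
$60$, $72$, $120$, $240$, $540$, $1320$, $3432$, and
\begin{equation}\label{Integrals}
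  \int F_{v^k}\,d\sigma=5M_{k+2}-4M_{k+1}-M_{k+3}
  =0,\ 72,\ 180,\ 420,\ 1008\qquad(k=0,\dots,4).
\end{equation}

The key observation is that $2+\frac12=\frac94+\frac14$. Because of it, the
single quadratic
\[
  h=(2v-1)(v-2)=2v^2-5v+2
\]
both vanishes at $2,\frac12$ and takes equal values, namely $\frac78$, at
$\frac94,\frac14$. Its values at $3,\frac43,\frac13$ are
$5,-\frac{10}9,\frac59$, and $h^2=4v^4-20v^3+33v^2-20v+4$. Define
\[
  f_8=F_v,\qquad f_{12}=F_{vh},\qquad f_{14}=F_{h^2},
\]
so that $f_k\in\Pol_k^G$. Equations \eqref{Values} and \eqref{Integrals} give
\[
\begin{array}{c|cccc|c}
         & X_2 & X_4 & X_8     & X_6     & \text{integral}\\\hline
  1      & 1   & 1   & 1       & 1       & 1  \\
  f_8    & 0   & 84  & 315/4   & 64      & 72 \\
  f_{12} & 0   & 0   & 2205/32 & 1120/9  & 84 \\
  f_{14} & 0   & 0   & 0       & 8800/27 & 132
\end{array}
\]

\begin{proof}[Proof of Theorem $E_8$]
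The table is triangular, so the four functions are linearly independent.
The values of $f_8$ show that the four sets are disjoint. The sets of the
theorem are $X_2\cup X_4$, $X_2\cup X_6\cup X_8$ and
$X_2\cup X_4\cup X_6\cup X_8$, so they have the stated sizes.
By Lemma~\ref{Average} and Proposition~\ref{DimE}, it remains to give positive
masses $w_m$ on the sets $X_m$ that satisfy the first two, three or four rows of
the table respectively. In each case below the masses add up to~$1$.
\begin{enumerate}
\item Take $(w_2,w_4)=\frac17(1,6)$. The row of $f_8$ reads $84\cdot\frac67=72$.
\item Take $(w_2,w_8,w_6)=\frac1{3080}(87,2048,945)$. The rows of $f_8,f_{12}$
  read $\frac{576}{11}+\frac{216}{11}=72$ and
  $\frac{504}{11}+\frac{420}{11}=84$.
\item Take $(w_2,w_4,w_8,w_6)=\frac1{4200}(67,384,2048,1701)$. The rows of
  $f_8,f_{12},f_{14}$ read
  $\frac{192}{25}+\frac{960}{25}+\frac{648}{25}=72$,
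  $\frac{168}5+\frac{252}5=84$ and $\frac{8800}{27}\cdot\frac{81}{200}=132$.
  \qedhere
\end{enumerate}
\end{proof}

\subsection{The $\mathbf D_4$ root lattice}

Now let $E=D_4\cup D_4'$ and $X_m=\frac1{\sqrt m}E_m$, and let $G$ be as in
Proposition~\ref{DimD}.

\paragraph{The shells}
The lattice $H$ is the ring of Hurwitz quaternions, and $D_4$ is the set of its
elements of even norm. The lattices $(1+\qi)H$ and $H(1+\qi)$ lie in $D_4$ and,
like $D_4$, have index $4$ in $H$, so both equal $D_4$. Hence $\zeta H=H\zeta$
and
\[
  \tfrac1{\sqrt2}E=\zeta H\cup H .
\]
As $\zeta^2=\qi$, this set is closed under multiplication, and
$D_4'=\zeta D_4$. Also $D_4\cap D_4'=\{0\}$, because $\sqrt2$ is irrational.

Expanding $xy\bar x$ shows that the nine entries of $\scal xx\,\rho(x)$ are, up
to sign,
\[
  x_a^2+x_b^2-x_c^2-x_d^2,\qquad 2(x_ax_b+x_cx_d),\qquad 2(x_ax_b-x_cx_d),
\]
where $\{a,b\}\cup\{c,d\}$ runs over the three partitions of $\{0,1,2,3\}$ into
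pairs. So the list of absolute values of the entries of $\rho(x)$ is unchanged,
up to order, by signed permutations of the coordinates of $x$. It is also
unchanged by $G$, and in particular by $x\mapsto\zeta x$, since $\rho(U)$
consists of signed permutation matrices. Here are the vectors of $D_4$ of norms
$2$, $6$, $10$, up to signed permutations.
\[
\begin{array}{c|c|c|l}
  m  & x                     & \card{X_m}=2\card{(D_4)_m}
     & \text{absolute values of the entries of }\rho(x)\\\hline
  2  & (1,1,0,0)             & 2\cdot24=48
     & 1,1,1,0,0,0,0,0,0\\
  6  & (2,1,1,0)             & 2\cdot96=192
     & \frac13,\frac13,\frac13,\frac23,\frac23,\frac23,\frac23,\frac23,\frac23\\
  10 & (3,1,0,0),\ (2,2,1,1) & 2\,(48+96)=288
     & 1,\frac35,\frac35,\frac45,\frac45,0,0,0,0
\end{array}
\]
By the preceding remarks, each list is valid on the whole of $X_m$.
The first line shows that $X_2\subset U$, so $X_2=U$ by counting.
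Since $\frac1{\sqrt2}E$ is closed under multiplication and contains $U$, every
shell of $E$ is $G$-stable.

\paragraph{The test functions}
Summing over the nine entries $\alpha$ of $\rho(x)$, define
\[
  f_8(x)=\frac19\sum_\alpha\alpha^2(1-\alpha^2),\qquad
  f_{12}(x)=\frac19\sum_\alpha\alpha^2(1-\alpha^2)(1-2\alpha^2).
\]
On $\Se^3$ the entries are quadratic forms, so $f_k\in\Pol_k^G$. Entries
$0,\pm1$ contribute nothing. The summand of $f_{12}$ changes sign under
$\alpha^2\mapsto1-\alpha^2$, so $f_{12}$ vanishes on $X_{10}$ because
$3^2+4^2=5^2$.

As $\sigma$ is invariant under left multiplication, each column of $\rho(x)$ is
uniformly distributed on $\Se^2$. By Archimedes' theorem, each entry is then
uniformly distributed on $[-1,1]$. We obtain
\[
\begin{array}{c|ccc|c}
         & X_2 & X_{10} & X_6    & \text{integral}\\\hline
  1      & 1   & 1      & 1      & 1\\
  f_8    & 0   & 64/625 & 16/81  & \frac13-\frac15=\frac2{15}\\
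  f_{12} & 0   & 0      & 32/729 & \frac13-\frac35+\frac27=\frac2{105}
\end{array}
\]

\begin{proof}[Proof of Theorem $D_4$]
The table shows that the three functions are linearly independent and that the
three sets are disjoint. This gives the sizes $48$, $240$ and $528$.
We apply Lemma~\ref{Average} and Proposition~\ref{DimD}; the masses again add up
to~$1$.
\begin{enumerate}
\item The space $\Pol_7^G$ consists of the constants, so every nonempty finite
  $G$-stable subset of $\Se^3$ is a $7$-design. This applies to $X_{2m}$, which
  is nonempty by the four-square theorem.
\item Take $(w_2,w_6)=\frac1{40}(13,27)$. The row of $f_8$ reads
  $\frac{16}{81}\cdot\frac{27}{40}=\frac2{15}$.
\item Take $(w_2,w_{10},w_6)=\frac1{6720}(679,3125,2916)$. The rows of
  $f_8,f_{12}$ read $\frac1{21}+\frac3{35}=\frac2{15}$ and
  $\frac{32}{729}\cdot\frac{243}{560}=\frac2{105}$. \qedhere
\end{enumerate}
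\end{proof}

\section{Weights of the cubature formulas}

Table~\ref{tabWeights} lists the weight $w_m/\card{X_m}$ of a node of $X_m$.
For strength $13$ on $\Se^7$, decimal approximations are given in
\cite[\S6.2]{HPV}, namely $1.177$, $0.457$ and $0.385$ times $10^{-4}$.
They agree with the exact values.

\begin{table}[ht]
\[
\begin{array}{|c|c|c|l|l|}\hline
  n & \text{strength} & \text{size} & m & \text{weights}\\\hline\hline
  4 & 7  & 48      & 2       & 1/48\\
  4 & 11 & 240     & 2,6     & 13/1920,\ \ 9/2560\\
  4 & 15 & 528     & 2,6,10  & 97/46080,\ \ 81/35840,\ \ 625/387072\\\hline
  8 & 11 & 2400    & 2,4     & 1/1680,\ \ 1/2520\\
  8 & 13 & 24\,240 & 2,6,8   & 29/246400,\ \ 9/197120,\ \ 2/51975\\
  8 & 15 & 26\,400 & 2,4,6,8 & 67/1008000,\ \ 1/23625,\ \ 27/448000,\ \ 2/70875\\\hline
\end{array}
\]
\caption{Exact weights for $n=4$ and $n=8$}\label{tabWeights}
\end{table}

\end{document}
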